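\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Sp}{\mathbb S^2}

\begin{document}

\title[Waterman's null-field method]{Convergence and generic divergence of Waterman's null-field method in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a time-harmonic acoustic wave which strikes a penetrable star-shaped obstacle in three dimensions. Waterman's null-field method approximates the T-matrix of the obstacle by truncating expansions in spherical waves, and its convergence is a long-standing question. We show that the answer is negative in general. For every wavenumber and every positive refractive index other than one, the smooth obstacles for which the approximations converge to the T-matrix, even weakly, form a meagre set. In particular, the method fails in exact arithmetic for some strictly convex obstacles arbitrarily close to a ball. On the other hand, the method is shown to converge exponentially in the operator norm when the boundary is analytic and satisfies one explicit inequality. Both results come from estimating the truncated modes on the complexified boundary.
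\end{abstract}

\maketitle

\section{Introduction}

The T-matrix of an obstacle maps the spherical wave coefficients of an incident field to those of the scattered field. Once it is known, one can treat all directions of incidence, average over orientations, and couple many obstacles. The classical way to compute it is the null-field method, or extended boundary condition method, which Waterman introduced for electromagnetic waves in 1965 and for acoustic waves in 1969 \cite{W65,W69}. It requires only two matrices of surface integrals and has become a standard tool in light scattering and acoustics \cite{M06,MTL}.

The method rests on an infinite linear system, which is cut off at some degree $N$ in computation. The untruncated null-field equations are well understood \cite{CK83,M80}. Whether the truncated systems produce the right T-matrix as $N\to\infty$ is a different matter; see \cite[Chapter 7]{M06} for an account of this problem. Kristensson, Ramm, and Str\"om \cite{KRS} gave sufficient conditions in terms of basis properties of the trial and test functions, which are not available for spherical waves on a general surface. Dallas \cite{D00} proved convergence of the far field for sound-hard ellipsoids. Farafonov and his collaborators derived applicability conditions from the positions of the singularities of the continued fields; see \cite{F14} for the electrostatic case. Computations converge for very elongated spheroids once rounding errors are controlled \cite{SAL}, but not for strongly deformed Chebyshev particles \cite{WM}. The error analysis of Ganesh, Hawkins, and Hiptmair \cite{GHH} concerns a different scheme, in which the entries of the T-matrix are obtained from computed far fields.

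In this paper, we answer the convergence question for the scalar transmission problem. Theorem \ref{thmD} shows that the method fails for a generic smooth star-shaped obstacle, however low the frequency and however weak the contrast. Theorem \ref{thmC} shows that it converges exponentially, at all frequencies and contrasts, if the radial function of the boundary extends to a complex neighborhood of the sphere on which its modulus does not vary too much. To our knowledge, these are the first proof of divergence for smooth obstacles and the first proof of convergence for an infinite-dimensional class of shapes.

The rate in Theorem \ref{thmC} resembles that in the work of Bao, Li, and Yuan \cite{BLY} on truncated Dirichlet-to-Neumann (DtN) operators. They do not estimate the truncation in the operator norm. They estimate it on the solution and on a dual solution, whose modes of degree $n$ lose a factor $(R'/R)^n$ between two spheres of radii $R'<R$. In the null-field method the expansions are used on the boundary itself, so no such gap exists in real space. We find a similar gap on the complexified boundary. A comparison of modes, made near the point of the boundary farthest from the origin, shows that one trial function of degree $N$ is exponentially small when paired with any retained test function. A tiny change of shape turns this function into a spurious resonance. The estimates are of the classical Bernstein--Walsh type, and the outcome resembles the divergence of Pad\'e approximants caused by spurious poles \cite{Wa}.

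Section \ref{S2} introduces the scattering problem and the T-matrix, and Section \ref{S3} describes the method. Convergence is proved in Section \ref{S4} and divergence in Section \ref{S5}. Section \ref{S6} lists what remains open. The appendices contain facts on special functions and two quoted results.

\section{Problem formulation}\label{S2}

Let $\mathcal S$ be the set of positive functions in $C^\infty(\Sp)$, with the $C^\infty$ topology. It is a Baire space. For $\rho\in\mathcal S$, let
\[
D=\{r\omega:\ \omega\in\Sp,\ 0\le r<\rho(\omega)\},\qquad \Gamma=\partial D,\qquad X(\omega)=\rho(\omega)\omega,
\]
and let $\nu$ be the outward unit normal. We write $B_L=\{|x|<L\}$. The notation $A\lesssim B$ means $A\le CB$, where $C$ does not depend on the truncation degree, the mode numbers, or the test functions.

The wavenumber is $k>0$ outside $D$ and $\kappa\ne0$ inside, where $\Im\kappa^2\ge0$. Put $\gamma=\kappa^2-k^2$. The total field satisfies
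\begin{equation}\label{pde}
\Delta u+(k^2+\gamma 1_D)u=0\quad\text{in }\mathbb R^3,
\end{equation}
and $u-u^{\rm inc}$ satisfies the Sommerfeld radiation condition. This problem has a unique solution $u\in H^2_{\rm loc}(\mathbb R^3)$ \cite[Chapter 8]{CK98}. If $\overline D\subset B_L$ and $\mathscr T$ is the exterior DtN operator on $\partial B_L$, it is equivalent to a variational problem for the form
\begin{equation}\label{form}
\int_{B_L}\big(\nabla u\cdot\nabla\bar v-(k^2+\gamma1_D)u\bar v\big)\dd x-\int_{\partial B_L}\mathscr Tu\,\bar v\dd s ,
\end{equation}
which defines an isomorphism from $H^1(B_L)$ onto its dual.

Let $Y_\alpha$ be the real orthonormal spherical harmonics. Throughout, $\alpha=(n,m)$ and $\beta=(n',m')$. Define
\[
J_\alpha=j_n(kr)Y_\alpha,\quad G_\alpha=y_n(kr)Y_\alpha,\quad H_\alpha=J_\alpha+\ii G_\alpha,\quad \Psi_\alpha=j_n(\kappa r)Y_\alpha .
\]
If $u^{\rm inc}=\sum a_\alpha J_\alpha$ with $a\in\ell^2$, then $u-u^{\rm inc}=\sum b_\alpha H_\alpha$ for $r>\max\rho$. The T-matrix is the bounded operator on $\ell^2$ given by $b=Ta$. Up to a constant and diagonal unitary factors, it is the far field operator.

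Introduce the bilinear form
\[
W_\rho(\psi,\chi)=\int_\Gamma(\psi\,\partial_\nu\chi-\chi\,\partial_\nu\psi)\dd s .
\]
Green's formula and the Wronskian of the Bessel functions give
\begin{equation}\label{wr}
kW_\rho(J_\alpha,G_\beta)=\delta_{\alpha\beta},\qquad W_\rho(J_\alpha,J_\beta)=W_\rho(G_\alpha,G_\beta)=0 .
\end{equation}
If $(\Delta+\kappa^2)\psi=0$ and $(\Delta+k^2)\chi=0$ in $\mathbb R^3\setminus\{0\}$, Green's formula also gives
\begin{equation}\label{shape}
W_{\rho+f}(\psi,\chi)-W_\rho(\psi,\chi)=\gamma\int_{\Sp}\int_{\rho(\omega)}^{\rho(\omega)+f(\omega)}(\psi\chi)(r\omega)\,r^2\dd r\dd\omega .
\end{equation}

\section{The discrete problem}\label{S3}

By \eqref{wr}, the total field satisfies
\begin{equation}\label{nf}
kW_\rho(u,H_\beta)=\ii a_\beta,\qquad kW_\rho(u,J_\beta)=-\ii b_\beta .
\end{equation}
The first family consists of the null-field equations. Waterman's method replaces $u$ by $\sum_{n\le N}c_\alpha\Psi_\alpha$ and keeps the equations with $n'\le N$. Define square matrices of order $(N+1)^2$ by
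\[
(P_N)_{\beta\alpha}=kW_\rho(\Psi_\alpha,J_\beta),\qquad (M_N)_{\beta\alpha}=kW_\rho(\Psi_\alpha,G_\beta),\qquad Q_N=P_N+\ii M_N .
\]
The matrix $P_N$ is often written ${\rm Rg}\,Q$. Eliminating $c$, we get Waterman's approximation
\begin{equation}\label{TN}
T_N=-P_NQ_N^{-1},
\end{equation}
which is extended by zero to an operator on $\ell^2$. Denote by $\Pi_N$ the projection onto the degrees $n\le N$. A dilation of $D$, with the reciprocal change of $k$ and $\kappa$, leaves all these matrices unchanged.

The first lemma is the usual uniqueness property of the null-field equations.

\begin{lemma}\label{uniq}
If $e\in H^2(D)$, $(\Delta+\kappa^2)e=0$, and $W_\rho(e,H_\beta)=0$ for all $\beta$, then $e=0$.
\end{lemma}

\begin{proof}
Let $z(x)=W_\rho\big(e,\frac{\exp(\ii k|x-\cdot|)}{4\pi|x-\cdot|}\big)$. By the addition theorem, $z$ vanishes near the origin, and hence in $D$. By the jump relations, the exterior Cauchy data of $z$ are those of $e$. The function which equals $e$ inside and $z$ outside is therefore a radiating solution of \eqref{pde}, so it vanishes.
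\end{proof}

\begin{lemma}\label{inv}
For each $N$, the matrix $Q_N$ is invertible for $\rho=1$ and for all $\rho$ in an open dense subset of $\mathcal S$.
\end{lemma}

\begin{proof}
For $\rho=1$, the quantity $W_\rho(\Psi_\alpha,H_\beta)$ vanishes when $\alpha\ne\beta$, and by Lemma \ref{uniq} it does not vanish when $\alpha=\beta$. By \eqref{shape}, $\det Q_N$ is continuous on $\mathcal S$ and analytic along the segment from any $\rho$ to $1$. This proves the second assertion.
\end{proof}

\section{The convergence analysis}\label{S4}

For $\tau>0$, let
\[
\Sp_\tau=\{\omega\in\mathbb C^3:\ \omega\cdot\omega=1,\ |\Im\omega|\le\sinh\tau\},
\]
where the dot product is bilinear. A function is called holomorphic on $\Sp_\tau$ if it is holomorphic on a neighborhood of this set in the complex sphere. The first main result is the following.

\begin{theorem}\label{thmC}
Assume that $\rho$ extends holomorphically to $\Sp_\tau$ and that
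\begin{equation}\label{crit}
R':=e^{-\tau}\max_{\Sp_\tau}|\rho|\ <\ R:=e^{\tau}\min_{\Sp_\tau}|\rho| .
\end{equation}
Then $Q_N$ is invertible for sufficiently large $N$, and for every $\epsilon>0$,
\[
\|T-T_N\|_{\ell^2\to\ell^2}\lesssim\Big(\frac{R'}{R}+\epsilon\Big)^N .
\]
\end{theorem}

The condition \eqref{crit} does not involve $k$ or $\kappa$. We do not assume that $\Gamma$ lies between the spheres of radii $R'$ and $R$, or that the spherical wave series converge on $\Gamma$. For the Chebyshev particle $\rho=1+\varepsilon\cos p\theta$, where $\theta$ is the polar angle, we have $|\cos p\theta|\le\cosh p\tau$ on $\Sp_\tau$. Hence \eqref{crit} holds if $|\varepsilon|\cosh p\tau<\tanh\tau$. This covers $|\varepsilon|\le0.29$ for $p=2$ and $|\varepsilon|\le0.16$ for $p=4$.

Since $\Sp_\tau$ is simply connected, $\log\rho$ is holomorphic on it. After a dilation we may assume that
\begin{equation}\label{norm}
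\big|\log|\rho|\big|\le\tau'<\tau\quad\text{on }\Sp_\tau,\qquad R=1/R'=e^{\tau-\tau'} .
\end{equation}
With the normalized Bessel functions of Appendix \ref{AB}, put
\[
\hat\Psi_\alpha=r^n\tilde j_n(\kappa r)Y_\alpha,\qquad \hat H_\alpha=r^{-n-1}\tilde h_n(kr)Y_\alpha,
\]
and define the infinite matrices
\[
\hat Q_{\beta\alpha}=-\frac{W_\rho(\hat\Psi_\alpha,\hat H_\beta)}{2n'+1},\qquad \hat P_{\beta\alpha}=kW_\rho(\hat\Psi_\alpha,J_\beta),\qquad \Lambda={\rm diag}\Big(\frac{k^n}{(2n+1)!!}\Big).
\]
For $u=\sum c_\alpha\hat\Psi_\alpha$, the equations \eqref{nf} read $\hat Qc=\Lambda a$ and $b=\ii\hat Pc$. Accordingly,
\begin{equation}\label{disc}
T_Na=\ii\,\Pi_N\hat Pc_N,\qquad\text{where}\quad c_N=\Pi_Nc_N,\quad \Pi_N\hat Qc_N=\Pi_N\Lambda a .
\end{equation}
Let $\ell^2_s$ be the space with the norm $\|c\|_s^2=\sum s^{2n}|c_\alpha|^2$. The operator $\Lambda$ maps $\ell^2$ boundedly into every $\ell^2_s$.

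\begin{lemma}\label{compact}
If $R'<s<R$, then $\hat Q-I$ is compact on $\ell^2_s$ and $\hat P:\ell^2_s\to\ell^2$ is bounded. The corresponding operators $\hat Q(t)$ and $\hat P(t)$ for the radial function $\rho^t$ extend holomorphically, with the same properties, to a complex neighborhood of $0\le t\le1$.
\end{lemma}

\begin{proof}
Comparing $\Gamma$ with the unit sphere by \eqref{shape}, we get
\begin{gather*}
\hat Q_{\beta\alpha}=d_n\delta_{\alpha\beta}-\frac{\gamma}{2n'+1}\int_{\Sp}F_{nn'}Y_\alpha Y_\beta\dd\omega,\\
F_{nn'}(\omega)=\int_1^{\rho(\omega)}r^{n-n'+1}\tilde j_n(\kappa r)\tilde h_{n'}(kr)\dd r,
\end{gather*}
where $d_n\to1$ by \eqref{bessel}. Integration along $r=\rho(\omega)^\sigma$, $0\le\sigma\le1$, shows that $F_{nn'}$ is holomorphic on $\Sp_\tau$ and that $|F_{nn'}|\lesssim e^{\tau'|n-n'|}$ there. By Lemma \ref{band}, the block of $\hat Q-{\rm diag}(d_n)$ which maps degree $n$ to degree $n'$ has norm
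\[
\lesssim\frac{1+|n-n'|}{2n'+1}\,R^{-|n-n'|}.
\]
These bounds remain summable in $n-n'$ after multiplication by $s^{n'-n}$. Schur's test and the factor $(2n'+1)^{-1}$ give compactness.

Since $\hat P_{\beta\alpha}=k\gamma\int_D\hat\Psi_\alpha J_\beta\dd x$, the same argument bounds the blocks of $\hat P$ by a constant times
\[
\frac{k^{n'}e^{\tau'(n+n')}}{(2n'+1)!!}(1+|n-n'|)e^{-\tau|n-n'|}\lesssim\frac{C^{n'}}{n'!}(1+n)(R')^{n}.
\]
Thus $\hat P$ is bounded for $s>R'$.

For complex $t$ near $[0,1]$, the function $\rho^t$ satisfies the first inequality in \eqref{norm} with $\tau'$ increased by an arbitrarily small amount. The entries are holomorphic in $t$ and the above estimates are uniform. This proves the last assertion.
\end{proof}

The series $\sum c_\alpha\hat\Psi_\alpha$ with $c\in\ell^2_s$ need not converge in all of $D$, so Lemma \ref{uniq} cannot be applied to it directly. We use analytic continuation in the shape instead.

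\begin{lemma}\label{exact}
If $R'<s<R$, then $\hat Q$ is invertible on $\ell^2_s$ and $T=\ii\hat P\hat Q^{-1}\Lambda$.
\end{lemma}

\begin{proof}
For real $t$, consider the obstacle with radial function $\rho^t$. Let $T(t)$ be its T-matrix, and let $\sum_\alpha C_{\alpha\beta}(t)\hat\Psi_\alpha$ be the expansion near the origin of its total field for $u^{\rm inc}=J_\beta$.

The entries of $T(t)$ and $C(t)$ are real-analytic near $[0,1]$. Indeed, take $\phi\in C_c^\infty(\mathbb R)$ with $\phi(0)=1$ and $2\tau|\phi'|<1$. For $|t|<2$, the map
\[
r\omega\mapsto r\exp\big(t\phi(\log r)\log\rho(\omega)\big)\omega
\]
is a diffeomorphism which takes $B_1$ onto the obstacle. It is the identity near the origin and outside a fixed ball. For large $L$, the pullback of \eqref{form} is thus an analytic family of isomorphisms, and the pulled back solution is analytic in $t$.

Let $\sigma=e^{\tau/2}$. By Lemma \ref{inv} and $d_n\to1$, the diagonal operator $\hat Q(0)$ is invertible on each weighted space. The estimates in Lemma \ref{compact} show that for small real $t$, the operator $\hat Q(t)$ is invertible on both $\ell^2_s$ and $\ell^2_\sigma$. The two inverses agree on the smaller space. For such $t$, the closure of the obstacle lies in $B_\sigma$. If $c=\hat Q(t)^{-1}\Lambda a$, then $\sum c_\alpha\hat\Psi_\alpha$ converges locally uniformly in $B_\sigma$ and satisfies the null-field equations. By Lemma \ref{uniq}, it is the total field in the obstacle. Hence, for small $t$, we have entry by entry
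\begin{equation}\label{cont}
\hat Q(t)^{-1}\Lambda=C(t),\qquad \ii\hat P(t)\hat Q(t)^{-1}\Lambda=T(t).
\end{equation}

By the analytic Fredholm theorem, $\hat Q(t)^{-1}$ is meromorphic near $[0,1]$. A pole would be a pole of one of its entries. The first identity in \eqref{cont} excludes this on $[0,1]$. The second identity then continues to $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $R'<s'<s<R$, and let $K=\hat Q-I$. Since $K$ is compact on $\ell^2_{s'}$, the operators $I+\Pi_NK$ converge in norm to $\hat Q$. For large $N$ they have uniformly bounded inverses, and so $Q_N$ is invertible. Let $c=\hat Q^{-1}\Lambda a\in\ell^2_s$. From \eqref{disc} we get $(I+\Pi_NK)(c-c_N)=(I-\Pi_N)c$. Therefore
\[
\|c-c_N\|_{s'}\lesssim\|(I-\Pi_N)c\|_{s'}\le\Big(\frac{s'}{s}\Big)^N\|c\|_s\lesssim\Big(\frac{s'}{s}\Big)^N\|a\|_{\ell^2}.
\]
By Lemma \ref{exact},
\[
(T-T_N)a=\ii\,\Pi_N\hat P(c-c_N)+\ii(I-\Pi_N)\hat Pc .
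\]
The last term is $O(C^N/N!)\|a\|_{\ell^2}$ by the bound on the blocks of $\hat P$. It remains to choose $s'/s<R'/R+\epsilon$.
\end{proof}

\section{The divergence analysis}\label{S5}

In this section $\kappa>0$ and $\kappa\ne k$, so that $P_N$ and $M_N$ are real and $\gamma\neq0$. The second main result is the following.

\begin{theorem}\label{thmD}
There is a dense $G_\delta$ subset of $\mathcal S$ on which all the matrices $Q_N$ are invertible and the following holds. There exist $a\in\ell^2$, integers $N_j\to\infty$, and vectors $a_j=\Pi_{N_j}a_j$ such that
\[
a_j\to a,\qquad T_{N_j}a_j\to-a\quad\text{in }\ell^2,\qquad Ta\ne-a .
\]
In particular, $T_N$ does not converge to $T$ in the weak operator topology, and
\[
\limsup_{N\to\infty}\|T_N-T\|\ge1-\|T\| .
\]
\end{theorem}

Thus the computed scattering amplitude does not converge to the exact one in $L^2(\Sp\times\Sp)$, even weakly. For a weak scatterer, the error is infinitely often much larger than $T$ itself. Every neighborhood of $\rho=1$ contains such obstacles, and they may be taken with positive curvature. Since $T$ is symmetric by reciprocity, the variant of \eqref{TN} which uses the transpose of $T_N$ fails as well.

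The plan is to change the shape slightly so that $M_N$ acquires a null vector $c$. Then $Q_Nc=P_Nc$, and \eqref{TN} sends this vector to its negative. We first identify the vector $a$. The real fundamental solution has the expansion
\begin{equation}\label{add}
\Phi(x,y):=\frac{\cos k|x-y|}{4\pi|x-y|}=-k\sum_\alpha G_\alpha(x)J_\alpha(y),\qquad|x|>|y| .
\end{equation}
Let $Vv=\int_D\Phi(\cdot,y)v(y)\dd y$, and let $S$ be the single layer operator on $\Gamma$ with kernel $\Phi$. By \eqref{wr} and \eqref{add}, large spheres contribute nothing to Green's representation, with kernel $\Phi$, of a series in the $G_\alpha$.

Let $\mathcal O$ be the set of $\rho\in\mathcal S$ such that $I-\gamma V$ is invertible on $L^2(D)$ and $\rho$ attains its maximum at a single point $\omega_*$, which is nondegenerate. For $\rho\in\mathcal O$, put $x_*=X(\omega_*)$ and define
\[
v_*=\Phi(\cdot,x_*)+\gamma Vv_*,\qquad a(\rho)_\beta=kJ_\beta(x_*)+k\gamma\int_Dv_*J_\beta\dd x .
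\]
We call $\rho\in\mathcal O$ \emph{regular} if it is the restriction of a polynomial and $S:H^1(\Gamma)\to H^2(\Gamma)$ is invertible.

\begin{lemma}\label{generic}
The set $\mathcal O$ is open, and the regular functions are dense in $\mathcal S$. The map $a:\mathcal O\to\ell^2$ is continuous in the $C^2$ norm, and $Ta(\rho)\ne-a(\rho)$.
\end{lemma}

\begin{proof}
On a fixed large ball, $V$ depends continuously on $\rho$ in the Hilbert--Schmidt norm, and $\Phi(\cdot,x)\in L^2$ depends continuously on $x$. This gives openness and continuity.

Adding $\epsilon\,\omega\cdot\omega_*$ to $\rho$ makes a maximum point $\omega_*$ unique and nondegenerate. This property survives polynomial approximation and dilation. After rescaling, the operators $I-\gamma V$ and $S$ for $\sigma\rho$ are those for $\rho$ with wavenumbers $\sigma k$ and $\sigma\kappa$. They are entire Fredholm families in $\sigma$ and are invertible at $\sigma=0$. Hence they are invertible outside a discrete set, which proves density.

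By \eqref{add}, $v_*=-\sum a(\rho)_\beta G_\beta$ outside a ball. If $a(\rho)=0$, then $v_*$ vanishes outside $\overline D$ by analyticity. This is impossible because $Vv_*$ is bounded and $\Phi(\cdot,x_*)$ is not.

Finally, suppose that $Ta=-a$ for some $a\in\ell^2$. The total field then equals $-\ii\sum a_\beta G_\beta$ outside a ball. Green's representation gives $u=\gamma Vu$, so $u=0$ and $a=0$.
\end{proof}

Until the proof of the theorem, we fix a regular $\rho$. After a rotation and a dilation, $x_*=e_1=(1,0,0)$. The dilation multiplies $a(\rho)$ by a positive constant, which does not affect the statements below. Let $\varphi$ be the azimuth about the $x_3$ axis, and denote by $\omega^t$ the complex point obtained from $\omega\in\Sp$ by replacing $\varphi$ with $\varphi+\ii t$.

Let $Z_N$ be the real span of the $G_\alpha$ with $n\le N$, and put
\[
\Omega=B_3\setminus\overline D,\qquad\|\chi\|=\max_{\overline\Omega}|\chi| .
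\]
Each $\chi\in Z_N$ can be written as $\sum_{n\le N}r^{-2n-1}\tilde y_n(kr)p_n(x)$, where $p_n$ is a homogeneous harmonic polynomial of degree $n$. By orthogonality on the spheres in $1<r<3$ and \eqref{bessel}, we have $|p_n(z)|\le C^{n+1}|z|^n\|\chi\|$ on $\mathbb C^3$. Since $\tilde y_n$ is even, $F(z)=(z\cdot z)^{N+1/2}\chi(z)$ is an entire function, and
\begin{equation}\label{crude}
|F(z)|\le C(L)\,C_1^N\max(|z|,|z\cdot z|)^N\|\chi\|,\qquad|z|\le L,
\end{equation}
where $C_1$ is independent of $L$.

\begin{lemma}\label{growth}
There is $\lambda\in(1/2,1)$ such that for $\chi\in Z_N$, $y\in\overline\Omega\cap\overline{B_2}$, and small $\xi\in\mathbb C^3$,
\begin{equation}\label{holder}
|\chi(y+\xi)|\lesssim e^{CN|\xi|^\lambda}\|\chi\| .
\end{equation}
Moreover, for each fixed $j$ and large $N$,
\begin{equation}\label{markov}
|\nabla^j\chi|\lesssim N^{2j}\|\chi\|\ \text{ within distance $N^{-2}$ of }\Gamma,\qquad\|\chi\|\lesssim N^8\max_\Gamma|\chi| .
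\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=y/|y|$. For small $s>0$, the domain $\Omega$ contains a ball with center $y+s\omega$ and radius $cs$. By the interior analytic estimates for the Helmholtz equation, $|\chi|\lesssim\|\chi\|$ on the complex ball with the same center and radius $c's$. Hence there are $C_0,s_0>0$ and $\theta_0\in(0,\pi/2)$ such that
\[
\zeta\mapsto\chi\big(y+\xi+(C_0|\xi|+\zeta)\omega\big)
\]
is bounded by $C\|\chi\|$ in the sector $|\zeta|\le s_0$, $|\arg\zeta|\le\theta_0$. By \eqref{crude}, it is holomorphic and bounded by $C^{N+1}\|\chi\|$ in the disc $|\zeta|\le s_0$. In the disc with the sector removed, the harmonic measure of the circular arc at $\zeta=-C_0|\xi|$ is $O(|\xi|^\lambda)$, where $\lambda=\pi/(2\pi-2\theta_0)$. The two-constants theorem gives \eqref{holder}.

Cauchy's estimates on balls of radius $2N^{-2}$ give the first part of \eqref{markov}. Taking the trace in Green's representation of $\chi$ outside $D$ and using the invertibility of $S$, we get $\|\partial_\nu\chi\|_{H^1(\Gamma)}\lesssim\|\chi\|_{H^2(\Gamma)}$. The same representation then yields
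\[
\|\chi\|\lesssim\|\chi\|_{H^2(\Gamma)}\lesssim\|\chi\|_{L^2(\Gamma)}^{1/2}\|\chi\|_{H^4(\Gamma)}^{1/2}\lesssim\big(\max_\Gamma|\chi|\big)^{1/2}\big(N^8\|\chi\|\big)^{1/2},
\]
which is the second part.
\end{proof}

The next lemma is the main estimate. It says that near $x_*$ the azimuthal frequency of the functions in $Z_N$ stays below a fixed fraction of $N$.

\begin{lemma}\label{gap}
There are $c_0\in(0,1)$, $t_0>0$, and a neighborhood $\mathcal U$ of $e_1$ in $\Sp$ such that
\[
|\chi(z)|\lesssim e^{(1-c_0)tN}\|\chi\|
\]
whenever $\chi\in Z_N$, $\omega\in\mathcal U$, $0\le t\le t_0$, and $|z-X(\omega^t)|\le t^2$.
\end{lemma}

\begin{proof}
The principal curvatures of $\Gamma$ at $e_1$ exceed one, and $\Gamma\setminus\{e_1\}\subset B_1$. Hence there is $r_0\in(1/2,1)$ such that for every $y=X(\omega)$ near $e_1$, the obstacle lies in the ball with radius $r_0$ and center $x_0=y-r_0\nu(y)$. Let $q=\partial_\varphi X(\omega)$. This is a tangent vector, and $|q|=1$ at $\omega=e_1$. Put
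\[
x(\zeta)=x_0+\frac{r_0}{2}\Big((\zeta+\zeta^{-1})\nu(y)+\ii(\zeta-\zeta^{-1})\frac{q}{|q|}\Big).
\]
For $|\zeta|=1$, this is a real circle in $\overline\Omega\cap\overline{B_2}$. Let $\sigma=t|q|/r_0$. Both $x(e^\sigma)$ and $X(\omega^t)$ equal $y+\ii tq+O(t^2)$. Thus $z=x(e^\sigma)+\xi$ with $|\xi|\lesssim t^2$.

The function $x(\zeta)\cdot x(\zeta)$ is a Laurent polynomial of degree one which is positive on the unit circle. Therefore
\[
x(\zeta)\cdot x(\zeta)=A(1+\mu\zeta)(1+\bar\mu/\zeta),\qquad A>0,\quad|\mu|<1 .
\]
The number $\mu$ depends continuously on $\omega$ and equals $(1-r_0)/r_0$ at $\omega=e_1$. Consider
\[
F_1(\zeta)=\frac{F(x(\zeta)+\xi)}{\big(A\zeta(1+\bar\mu/\zeta)^2\big)^N},
\]
which is holomorphic for $|\zeta|\ge1$. On $|\zeta|=1$, the estimate \eqref{holder} gives $|F_1|\lesssim e^{CNt^{2\lambda}}\|\chi\|$. On $|\zeta|=L$, both $x(\zeta)+\xi$ and its dot product with itself are $O(L)$. Hence \eqref{crude} gives $|F_1|\le C(L)C_2^N\|\chi\|$ there, with $C_2>1$ independent of $L$. By Hadamard's three circles theorem,
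\[
|F_1(e^\sigma)|\le C(L)\exp\Big(CNt^{2\lambda}+N\sigma\frac{\log C_2}{\log L}\Big)\|\chi\| .
\]
Dividing $F(z)$ by $(z\cdot z)^{N+1/2}$, we get
\[
|\chi(z)|\lesssim e^{CNt^2}\Big|\frac{e^\sigma+\bar\mu}{1+\mu e^\sigma}\Big|^N|F_1(e^\sigma)| ,
\]
and Taylor's formula gives
\[
\log\Big|\frac{e^\sigma+\bar\mu}{1+\mu e^\sigma}\Big|=\frac{|q|}{r_0}\,\frac{1-|\mu|^2}{|1+\mu|^2}\,t+O(t^2).
\]
At $\omega=e_1$, the coefficient of $t$ equals $2-1/r_0<1$. Since $2\lambda>1$, the lemma follows by taking $\mathcal U$ small, $L$ large, and $t_0$ small.
\end{proof}

By a \emph{test function} we mean an element of $Z_N$, or a function $\chi=\sum b_\beta J_\beta$ with real $b\in\ell^2$. In the second case we put $\|\chi\|=\|b\|_{\ell^2}$. Such a Herglotz wave is bounded by $C\|\chi\|$ on each compact subset of $\mathbb C^3$. Hence \eqref{holder}, the first part of \eqref{markov}, and Lemma \ref{gap} hold for all test functions. In integrals over $\Sp$, functions on $\mathbb R^3$ are evaluated at $X(\omega)$.

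In contrast to the test functions, the trial function
\[
U_N(x)=(x_1+\ii x_2)^N\tilde j_N(\kappa|x|),
\]
which is a combination of the $\Psi_\alpha$ of degree $N$, has azimuthal frequency exactly $N$.

\begin{lemma}\label{beam}
There is $\delta\in(0,1/2)$ such that for all test functions,
\begin{equation}\label{invisible}
|W_\rho(U_N,\chi)|\lesssim e^{-2\delta N}\|\chi\| .
\end{equation}
Moreover, for each $g\in C_c^\infty(\mathcal U)$ and each $l\in\mathbb N$,
\begin{equation}\label{osc}
\Big|\int_{\Sp}g\,e^{2\ii N\varphi}\chi\dd\omega\Big|\lesssim N^{-l}\|\chi\| .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
W_\rho(U_N,\chi)=\int_{\Sp}(U_N\nabla\chi-\chi\nabla U_N)\cdot(\rho^2\omega-\rho\nabla_{\Sp}\rho)\dd\omega .
\]
The integrand is periodic in $\varphi$ and holomorphic in a strip independent of $N$. We may therefore replace $\omega$ by $\omega^t$, where $t>0$ is small and fixed. Since $\rho$ is real on $\Sp$, we have $|\rho(\omega^t)|\le\rho(\omega)e^{Ct^2}$. At $X(\omega^t)$ it follows that
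\[
|U_N|+|\nabla U_N|\lesssim N\rho(\omega)^Ne^{(-t+Ct^2)N}.
\]
For $\omega\in\mathcal U$, Lemma \ref{gap} and Cauchy's estimate bound the integrand by a constant times $Ne^{(-c_0t+Ct^2)N}\|\chi\|$. For $\omega\notin\mathcal U$, we have $\rho(\omega)\le e^{-c_1}$ with $c_1>0$, and \eqref{holder} gives the bound $Ne^{(-c_1+Ct^\lambda)N}\|\chi\|$. Both exponents are negative for small $t$, which proves \eqref{invisible}.

For \eqref{osc}, extend $g$ by $\tilde g=\sum_{j\le l}(\ii t)^j\partial_\varphi^jg/j!$. Its $\bar\partial$ derivative in the variable $\varphi+\ii t$ is $O(t^l)$. By Lemma \ref{gap}, the holomorphic function $e^{2\ii N(\varphi+\ii t)}\chi(X(\omega^t))$ is $O(e^{-Nt})\|\chi\|$ on the support of $\tilde g$ for $0\le t\le t_0$. Stokes' formula bounds the integral by a constant times
\[
\Big(e^{-Nt_0}+\int_0^{t_0}t^le^{-Nt}\dd t\Big)\|\chi\|\lesssim N^{-l}\|\chi\| .\qedhere
\]
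\end{proof}

Next we construct the slowly varying part of the null vector. It is the field of a smooth source on $\Gamma$ near $x_*$. Let $\mathcal K_\epsilon$ be the closed cap of radius $\epsilon$ about $e_1$. We take $\epsilon$ so small that
\begin{equation}\label{cap}
\mathcal K_{2\epsilon}\subset\mathcal U,\qquad|X_1+\ii X_2|\ge e^{-\delta/2}\quad\text{on }\mathcal K_{2\epsilon}.
\end{equation}
Choose a smooth $g\ge0$ supported in $\mathcal K_\epsilon$ with $\int g\dd\omega=1$, and define
\begin{gather*}
v=\int_{\Sp}\Phi(\cdot,X(\omega))g(\omega)\dd\omega+\gamma Vv,\\
a^\epsilon_\beta=k\int_{\Sp}gJ_\beta\dd\omega+k\gamma\int_DvJ_\beta\dd x .
\end{gather*}
The function $v$ is real and solves $(\Delta+\kappa^2)v=0$ in $D$. By Lemma \ref{reg}, it is smooth on $\overline D$. In $W_\rho(v,\chi)$ we use its interior Cauchy data.

\begin{lemma}\label{source}
We have $a^\epsilon\to a(\rho)$ in $\ell^2$ as $\epsilon\to0$, and
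\begin{equation}\label{low}
W_\rho(v,\chi)+\int_{\Sp}g\chi\dd\omega=\mathcal A(\chi):=
\begin{cases}0,&\chi\in Z_N,\\ k^{-1}\sum a^\epsilon_\beta b_\beta,&\chi=\sum b_\beta J_\beta .\end{cases}
\end{equation}
For each small $\epsilon$ there is $\eta\in(0,1/2]$ such that
\begin{equation}\label{level}
\big|\{\omega\notin\mathcal K_{2\epsilon}:\ |v(X(\omega))|<2t\}\big|\lesssim t^\eta,\qquad0<t<1 .
\end{equation}
\end{lemma}

\begin{proof}
The first term in the definition of $v$ tends to $\Phi(\cdot,x_*)$ in $L^2(D)$. Thus $v\to v_*$ in $L^2(D)$ and $a^\epsilon\to a(\rho)$. By the jump relations, the left-hand side of \eqref{low} is the value of $W_\rho$ on the exterior Cauchy data of $v$. Since $v=-\sum a^\epsilon_\beta G_\beta$ outside a ball, \eqref{low} follows from \eqref{wr}.

The term $\gamma Vv$ is bounded uniformly in $\epsilon$, whereas the first term is at least $c/\epsilon$ over the boundary of $\mathcal K_{2\epsilon}$. Hence, for small $\epsilon$, the function $v\circ X$ is not identically zero on the connected set $\Sp\setminus\mathcal K_\epsilon$. It is real-analytic there by Lemma \ref{reg}. It therefore vanishes to bounded order on each compact subset, which implies \eqref{level}.
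\end{proof}

Fix such an $\epsilon$ and an integer $s\ge2$. Let $l>21/\eta$ be an integer to be chosen later. By Lemma \ref{approx}, there are real combinations $v_N$ of the $\Psi_\alpha$ with $n\le N$ such that
\begin{equation}\label{vN}
\|v-v_N\|_{C^s(\overline D)}\lesssim N^{-l}.
\end{equation}
Our candidate for the null vector is
\[
\psi=v_N+e^{\delta N}\Re\big(e^{\ii\vartheta}U_N\big),
\]
where the phase $\vartheta$ may depend on $N$. Define on $\Sp$
\[
E=e^{\delta N}|U_N\circ X|,\qquad w=\frac{(\psi\circ X)^2}{1+E^2}.
\]
For large $N$, we have from \eqref{bessel} and \eqref{cap} that
\begin{equation}\label{env}
\psi\circ X=v_N\circ X+E\cos(N\varphi+\vartheta),\qquad E\ge\tfrac12e^{\delta N/2}\ \text{ on }\mathcal K_{2\epsilon}.
\end{equation}

We record some bounds on derivatives. Where $|X_1+\ii X_2|\ge1/2$, the derivatives of order $j$ of $e^{\delta N}U_N$ are $O(N^jE)$. Elsewhere they are exponentially small, because $e^\delta<2$. Hence $w\lesssim1$, and the Leibniz rule gives
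\begin{equation}\label{der}
\Big|\nabla_{\Sp}^j\frac{\psi\circ X}{1+E^2}\Big|\lesssim\frac{N^j}{1+E},\qquad0\le j\le s .
\end{equation}
The bounds on $U_N$ persist within distance $N^{-2}$ of $X(\omega)$. By Lemma \ref{ray} and \eqref{vN}, we have $|v_N|\lesssim1$ and $|\partial_rv_N|\lesssim N^2$ for $|r-\rho(\omega)|\le N^{-2}$. Together with \eqref{markov}, this gives for every test function
\begin{equation}\label{rad}
\big|\partial_r\big(r^2(\psi\chi)(r\omega)\big)\big|\lesssim N^2(1+E(\omega))\|\chi\|,\qquad|r-\rho(\omega)|\le N^{-2}.
\end{equation}

\begin{lemma}\label{gram}
There is $p>0$, independent of $l$ and $s$, such that for every large $N$ one can choose $\vartheta$ with
\[
\int_{\Sp}w\chi^2\dd\omega\ge N^{-p}\|\chi\|^2\qquad\forall\,\chi\in Z_N .
\]
\end{lemma}

\begin{proof}
Let $t=N^{-21/\eta}$. The set of $\vartheta\in[0,2\pi]$ with $|A+\cos\vartheta|<t$ has measure $O(t^{1/2})$, uniformly in $A\in\mathbb R$. By \eqref{env} and Fubini's theorem, we can choose $\vartheta$ so that $|\psi\circ X|\ge tE$ outside a set of measure $O(t^{1/2})$. We also remove the set in \eqref{level}. The total measure removed is $O(N^{-21})$.

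Consider a remaining point. If $E\ge t/2$, then $|\psi|\ge tE\gtrsim t^2(1+E)$. If $E<t/2$, the point is outside $\mathcal K_{2\epsilon}$, so $|v|\ge2t$. Then $|v_N|\ge t$ by \eqref{vN}, and $|\psi|\ge t/2$. In both cases $w\gtrsim t^4$.

By \eqref{markov}, we have $|\chi\circ X|\gtrsim N^{-8}\|\chi\|$ on a cap of radius comparable to $N^{-10}$. For large $N$, at least half of this cap remains. The integral is therefore at least a constant times $t^4N^{-36}\|\chi\|^2$, and we may take $p=37+84/\eta$.
\end{proof}

We can now construct the change of shape. Its main part is an exponentially small ripple of frequency $N$ on $\mathcal K_\epsilon$, which converts the large wave $e^{\delta N}U_N$ into the source $g$.

\begin{lemma}\label{null}
For every large $N$ there are a real $f_N\in C^\infty(\Sp)$ and a real vector $c^N$ such that the matrices associated with $\rho+f_N$ satisfy $M_Nc^N=0$. Moreover, as $N\to\infty$,
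\[
\|f_N\|_{C^s(\Sp)}\to0,\qquad P_Nc^N\to a^\epsilon\quad\text{in }\ell^2 .
\]
\end{lemma}

\begin{proof}
Choose $l_0>p+2s+2$, and then $l>l_0+p+2$ in \eqref{vN}. Let $c^N$ be the coefficient vector of $\psi$ in the basis $\Psi_\alpha$. For $\chi_0\in Z_N$ with $\|\chi_0\|\le N^{-l_0}$, put
\[
h=2g+\chi_0\circ X,\qquad f=\frac{h\,(\psi\circ X)}{\gamma\rho^2(1+E^2)} .
\]
It follows from \eqref{markov}, \eqref{env}, and \eqref{der} that
\begin{equation}\label{fsmall}
\|f\|_{C^s}\lesssim N^{2s}\big(e^{-\delta N/2}+N^{-l_0}\big).
\end{equation}
In particular, $|f|\le N^{-2}$ for large $N$. By \eqref{shape} and Taylor's formula, every test function satisfies
\[
W_{\rho+f}(\psi,\chi)=W_\rho(\psi,\chi)+\int_{\Sp}wh\chi\dd\omega+\mathcal R(\chi).
\]
Using \eqref{rad} and \eqref{env}, we can estimate the remainder by
\begin{align*}
|\mathcal R(\chi)|&\lesssim N^2\|\chi\|\max f^2(1+E)\lesssim N^2\|\chi\|\max\frac{h^2}{1+E}\\
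&\lesssim N^2\big(e^{-\delta N/2}+N^{-2l_0}\big)\|\chi\| .
\end{align*}

By \eqref{markov}, \eqref{invisible}, and \eqref{vN},
\[
|W_\rho(\psi,\chi)-W_\rho(v,\chi)|\lesssim\big(N^{2-l}+e^{-\delta N}\big)\|\chi\| .
\]
On the support of $g$, it follows from \eqref{env} that
\[
2w=1+\cos(2N\varphi+2\vartheta)+O(e^{-\delta N/2}).
\]
Hence \eqref{osc} gives
\[
\Big|\int_{\Sp}2gw\chi\dd\omega-\int_{\Sp}g\chi\dd\omega\Big|\lesssim N^{-l}\|\chi\| .
\]
Combining these estimates with \eqref{low}, we arrive at
\begin{equation}\label{key}
W_{\rho+f}(\psi,\chi)=\mathcal A(\chi)+\int_{\Sp}w\chi_0\chi\dd\omega+\mathcal E(\chi_0,\chi),
\end{equation}
where $\mathcal E$ is continuous in $\chi_0$, is linear in $\chi$, and satisfies
\[
|\mathcal E(\chi_0,\chi)|\lesssim\big(N^{2-l}+N^{2-2l_0}\big)\|\chi\| .
\]

By Lemma \ref{gram}, there is a unique $\Theta(\chi_0)\in Z_N$ such that
\[
\int_{\Sp}w\,\Theta(\chi_0)\chi\dd\omega=-\mathcal E(\chi_0,\chi)\qquad\forall\,\chi\in Z_N,
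\]
and
\[
\|\Theta(\chi_0)\|\lesssim N^{p+2-l}+N^{p+2-2l_0}=o(N^{-l_0}).
\]
For large $N$, the continuous map $\Theta$ sends the ball $\|\chi_0\|\le N^{-l_0}$ into itself. It has a fixed point by Brouwer's theorem. Let $f_N$ be the corresponding function $f$.

For $\chi\in Z_N$, the right-hand side of \eqref{key} now vanishes, which means that $M_Nc^N=0$. For $\chi=\sum b_\beta J_\beta$, its last two terms are $o(1)\|b\|_{\ell^2}$. Thus $P_Nc^N-\Pi_Na^\epsilon\to0$ in $\ell^2$. Finally, \eqref{fsmall} shows that $\|f_N\|_{C^s}\to0$.
\end{proof}

It remains to apply Baire's theorem.

\begin{proof}[Proof of Theorem \ref{thmD}]
For $j\ge1$, let $\mathcal G_j$ be the set of $\rho\in\mathcal O$ for which there are $N\ge j$ and a real vector $c$ with
\[
\|P_Nc-a(\rho)\|_{\ell^2}+\|M_Nc\|_{\ell^2}<1/j .
\]
This set is open by Lemma \ref{generic}. To see that it is dense, take a nonempty open subset of $\mathcal O$. It contains a regular $\rho$ and, for some $s\ge2$, all smooth functions which are sufficiently close to $\rho$ in $C^s$. Choose $\epsilon$ with $\|a^\epsilon-a(\rho)\|_{\ell^2}<1/(2j)$. By Lemma \ref{null} and the continuity of $a$, the function $\rho+f_N$ belongs both to this open set and to $\mathcal G_j$ when $N$ is large.

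Intersect all the sets $\mathcal G_j$ with the open dense sets of Lemma \ref{inv}. The result is a dense $G_\delta$ set. For $\rho$ in it, let $N_j$ and $c_j$ be given by the definition of $\mathcal G_j$, and put $a=a(\rho)$ and $a_j=Q_{N_j}c_j$. Then
\[
a_j=P_{N_j}c_j+\ii M_{N_j}c_j\to a,\qquad T_{N_j}a_j=-P_{N_j}c_j\to-a,
\]
and $Ta\ne-a$ by Lemma \ref{generic}.

If $T_N$ converged weakly to $T$, the norms $\|T_N\|$ would be bounded, and $T_{N_j}a_j$ would converge weakly to $Ta$. This is a contradiction. Finally, $(T-T_{N_j})a_j\to a+Ta$, and the norm of this limit is at least $(1-\|T\|)\|a\|_{\ell^2}$.
\end{proof}

\section{Conclusion}\label{S6}

We have shown that smoothness, convexity, and closeness to a ball do not ensure the convergence of Waterman's method, even at low frequency and weak contrast. The method does converge exponentially under the analytic condition \eqref{crit}. The results concern the scalar transmission problem, and the divergence theorem assumes that there is no absorption. We do not know whether \eqref{crit} can be weakened to include all analytic boundaries; the perturbations in Section \ref{S5} are only smooth. Impenetrable obstacles, bodies of revolution in the divergence theorem, and electromagnetic and elastic waves are not covered.

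\appendix

\section{Bessel functions}\label{AB}

With $(-1)!!=1$, define the entire functions
\begin{align*}
\tilde j_n(z)&=\frac{(2n+1)!!}{z^n}j_n(z)=\sum_{i\ge0}\frac{(-z^2/2)^i}{i!\,(2n+3)(2n+5)\cdots(2n+2i+1)},\\
\tilde y_n(z)&=-\frac{z^{n+1}}{(2n-1)!!}y_n(z)=\sum_{i\ge0}\frac{(z^2/2)^i}{i!\,(2n-1)(2n-3)\cdots(2n-2i+1)},\\
\tilde h_n(z)&=\frac{\ii z^{n+1}}{(2n-1)!!}h^{(1)}_n(z)=\tilde y_n(z)+\frac{\ii z^{2n+1}\tilde j_n(z)}{(2n-1)!!\,(2n+1)!!}.
\end{align*}
The factors following $i!$ in the denominators are odd integers. Hence $\tilde j_n$ and $\tilde y_n$ differ from $1$ by at most $e^{|z|^2/2}/|2n-1|$, and
\begin{equation}\label{bessel}
\tilde j_n,\ \tilde y_n,\ \tilde h_n\to1\quad\text{locally uniformly on $\mathbb C$ as }n\to\infty .
\end{equation}

\begin{lemma}\label{ray}
If $u$ is a combination of the $\Psi_\alpha$ with $n\le N$, then for $|r-\rho(\omega)|\le N^{-2}$,
\[
|u(r\omega)|+N^{-2}|\partial_ru(r\omega)|\lesssim\max_{\overline D}|u| .
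\]
\end{lemma}

\begin{proof}
Let $\max_{\overline D}|u|=1$. By orthogonality in a small ball and \eqref{bessel}, the entire function $\zeta\mapsto u(\zeta\omega)$ is bounded by $C^{N+1}$ on a fixed large disc. It is bounded by one on $[0,\rho(\omega)]$. The two-constants theorem in the slit disc gives $\log|u(\zeta\omega)|\le CN|\zeta-\rho(\omega)|^{1/2}$. Cauchy's estimate finishes the proof.
\end{proof}

\section{Spherical harmonics}

Let $\pi_n$ be the orthogonal projection of $L^2(\Sp)$ onto the harmonics of degree $n$.

\begin{lemma}\label{band}
If $F$ is holomorphic on $\Sp_\tau$ and $|F|\le1$ there, then multiplication by $F$ satisfies
\[
\|\pi_{n'}F\pi_n\|\le C(\tau)(1+|n-n'|)e^{-\tau|n-n'|}.
\]
\end{lemma}

\begin{proof}
Fix $\omega\in\Sp$, and let $F_\omega(\theta)$ be the average of $F(\omega\cos\theta+\omega'\sin\theta)$ over the real unit vectors $\omega'\perp\omega$. This function is even, periodic, holomorphic, and bounded by one for $|\Im\theta|\le\tau$. Thus $F_\omega=\sum_iF_i\cos i\theta$ with $|F_i|\le2e^{-i\tau}$. With the Legendre polynomial $\mathsf P_j$, we have
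\[
(\pi_jF)(\omega)=\frac{2j+1}{2}\int_0^\pi F_\omega(\theta)\mathsf P_j(\cos\theta)\sin\theta\dd\theta .
\]
The terms with $i<j$ integrate to zero, so $|\pi_jF|\le C(\tau)(1+j)e^{-j\tau}$. Only the components with $j\ge|n-n'|$ contribute to $\pi_{n'}F\pi_n$, and we sum over them.
\end{proof}

\section{Two known results}

The first is the regularity theory for elliptic transmission problems \cite{CDN}, \cite[Chapter 6]{Mo}.

\begin{lemma}\label{reg}
Let $\Gamma$ be a real-analytic closed surface. Suppose that $v\in H^1_{\rm loc}(\mathbb R^3)$ solves a Helmholtz equation with a constant wavenumber on each side of $\Gamma$, and that the jump of $\partial_\nu v$ is smooth. Then $v$ is smooth up to $\Gamma$ from each side. It is real-analytic up to $\Gamma$ from each side away from the support of the jump.
\end{lemma}

The second is the approximation theorem for generalized harmonic polynomials of Moiola, Hiptmair, and Perugia \cite[Section 3]{MHP}.

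\begin{lemma}\label{approx}
Let $D\subset\mathbb R^3$ be a bounded Lipschitz domain which is star-shaped with respect to a ball centered at the origin, and let $\kappa>0$. There is $\lambda_D>0$ such that for integers $0\le j<i$ and every solution $v\in H^i(D)$ of $(\Delta+\kappa^2)v=0$, the distance in $H^j(D)$ from $v$ to ${\rm span}\{\Psi_\alpha:n\le N\}$ is $O(N^{-\lambda_D(i-j)})$.
\end{lemma}

Every $\rho\in\mathcal S$ defines such a domain. For real $v\in C^\infty(\overline D)$, we obtain \eqref{vN} by Sobolev's embedding and by taking real parts.

\end{document}
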